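\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Radial symmetry without conditions at infinity]{Radial symmetry without conditions at infinity for diffusion equations with discontinuous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove radial symmetry of bounded positive solutions of $-\Delta_p u=f(u)$ in $\R^n$, assuming neither decay nor finite energy. The nonlinearity is any locally bounded Borel function $f\ge0$ that is not too small near $\inf u=0$. For the Laplacian with $n\ge4$ it suffices that $f(t)\ge c\,t^{(n-1)/(n-3)}$ for small $t$, and this exponent is optimal. In $\R^4$ this gives, for bounded solutions, a Caffarelli--Gidas--Spruck theorem with no monotonicity or continuity condition on $f$. As an application, we show that the Liouville theorem for a general positive $f$ follows from its radial version if and only if $n\le 2p$. The proof uses a Pohozaev inequality for the minimum of $u$ over symmetric segments, and the relative isoperimetric inequality.
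\end{abstract}

\maketitle

\section{Introduction}

This paper is about bounded solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta_p u:=-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=f(u)\quad&\text{in }\R^n,\\
u>0&\text{in }\R^n,
\end{array}\right.
\end{equation}
where $1<p<n$ and $f\ge0$. For the Dirichlet problem in a ball, symmetry is now known to need no regularity of $f$. The theorem of Gidas, Ni and Nirenberg \cite{GNN1} was extended to discontinuous $f\ge0$ by Lions \cite{Li} when $p=n=2$, and by Serra \cite{Se} in all dimensions, under a pinching condition on $f$ if $p<n$. Zhan \cite{Zh} has recently removed that condition.

The whole space is a different matter, because nothing is known in advance about $u$ at infinity. Without some hypothesis symmetry is false, since a solution in $\R^{n-1}$ is also a solution in $\R^n$. We show that a lower bound for $f$ near zero is enough, and we find the optimal power in this bound. Put
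\[
F(t)=\int_0^t f(s)\,ds,\qquad p^*=\frac{np}{n-p},\qquad\text{and}\qquad q=\frac{p(n-2)}{n-1-p}\quad\text{if } p<n-1.
\]
Thus $q-1$ is the Serrin exponent of dimension $n-1$. It equals $\frac{n-1}{n-3}$ when $p=2$.

Our main result reads as follows.

\begin{thm}\label{main}
Let $1<p<n$ and let $f:[0,\infty)\to[0,\infty)$ be a locally bounded Borel function. Let $u$ be a bounded weak solution of \eqref{eq} with $\inf u=0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $p\ge n-1$;
\item[(b)] $p<n-1$ and $\limsup_{t\to0^+}F(t)/t^{q}>0$.
\end{enumerate}
Then $u$ is radially symmetric about some point. In addition, $\frac{\partial u}{\partial r}<0$ in $\{u<\max u\}$, which is the complement of a point or of a closed ball.

The statement becomes false if $q$ is replaced in \textup{(b)} by any larger number.
\end{thm}

The substance of the theorem is case (b). Case (a) is much easier and is included for completeness. The normalization $\inf u=0$ holds automatically, by \eqref{mass} below, if
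\begin{equation}\label{pos}
\inf_K f>0\quad\text{for every compact set }K\subset(0,\infty).
\end{equation}

Our second result tells in which dimensions the existence of solutions of \eqref{eq} is decided by an ordinary differential equation.

\begin{thm}\label{liou}
Let $1<p<n$.
\begin{enumerate}
\item[(i)] Let $n\le 2p$, and let $f\ge0$ be a locally bounded Borel function satisfying \eqref{pos}. If \eqref{eq} has no bounded radial solution, then it has no bounded solution.
\item[(ii)] Let $n>2p$. There is a continuous increasing $f$ with $f(0)=0$ for which \eqref{eq} has a bounded solution but no bounded radial solution. When $p=2$, this $f$ is convex and of class $C^1$.
\end{enumerate}
\end{thm}

For the Laplacian, therefore, the radial Liouville theorem implies the general one up to dimension four, but not from dimension five on.

The earlier symmetry results for \eqref{eq} known to us are mainly of two kinds. Those of the first kind assume decay at infinity or finite energy. See \cite{GNN2,LN,Zo,AB} for $p=2$, and \cite{Ve,Sc} for the critical $p$-Laplace equation.

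Those of the second kind assume nothing at infinity, but require a global structure condition on $f$. Caffarelli, Gidas and Spruck \cite{CGS} apply moving planes to the Kelvin transform of $u$, which calls for $f(t)/t^{(n+2)/(n-2)}$ to be nonincreasing; see also \cite{CL,Bi,LZ}. The integral identities of Gidas and Spruck \cite{GS} and of Serrin and Zou \cite{SZ} need a condition of the same nature. They have been used to classify solutions for the pure power $f(t)=t^{p^*-1}$ in a range of $p$, as in \cite{CMR,Ou}. Quittner and Souplet \cite{QS} give further sufficient conditions for the Liouville property.

Hypothesis (b), in contrast, involves only the integral of $f$ up to a sequence of levels tending to zero. For $p=2$ and $n\ge4$ it covers $f(t)=t^a+t^b$ with $0<a\le\frac{n-1}{n-3}$ and any $b>0$. Such equations can have solutions when $b$ is supercritical \cite{LiNi}. In $\R^4$ it covers every $f\ge0$ with $f(t)\ge c\,t^3$ near zero. It also allows $f$ to vanish on intervals that accumulate at zero.

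Two minimum functions carry the proof. Writing $x=(x_1,x')$, they are
\begin{equation}\label{wm}
w(x)=\min_{|s|\le x_1}u(s,x')\quad(x_1\ge0),\qquad\qquad m(x,r)=\min_{\overline{B_r(x)}}u .
\end{equation}
The function $w$ is a supersolution, and it is monotone in $x_1$. For this reason the Pohozaev identity for translations turns into an inequality for $w$, whose defect measures the asymmetry of $u$. When the inequality is localized with a cutoff $\eta$, the error is of size $\int|\nabla\eta||\nabla u|^p$. If this error can be made arbitrarily small, then $u$ is \emph{locally symmetric} in the sense of Brock \cite{Br}. In \cite{Br,Zh} that property is obtained by continuous Steiner symmetrization.

The function $m$ serves to construct $\eta$. We estimate it through a local form of the combination of the isoperimetric and H\"older inequalities used in \cite{Li,Se}. Under (b) this gives $\int_{B_R}|\nabla u|^p\le CR$ along a sequence of radii. A solution depending on $n-1$ variables can have exactly this growth, and a standard cutoff leaves an error of order one. We remove this error by showing that, at a suitable scale, most of $\{u>\delta\}$ consists of sparse small clusters. We then take $\eta$ almost constant on each cluster.

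\begin{rem}\label{reg}
Since $u$ and $f(u)$ are bounded, $u\in C^1(\R^n)$ and $\nabla u$ is bounded \cite{DB,To}. We also use that $\nabla F(v)=f(v)\nabla v$ a.e.\ for every Lipschitz $v\ge0$. This holds because $\nabla v=0$ a.e.\ on the preimage of a null set.
\end{rem}

\begin{rem}
We do not treat unbounded solutions. Condition (b) is optimal among powers, but we do not know whether it can be weakened to $\int_0^1t^{-q}f(t)\,dt=\infty$. The critical power $f(t)=t^{p^*-1}$ is covered by Theorem \ref{main} only when $n\le2p$.
\end{rem}

\section{Preliminaries and proof of Theorem \ref{main}}

The proof is divided into four lemmas. The first contains the a priori estimates and the second constructs the cutoffs. The third proves local symmetry, and the fourth passes from local to radial symmetry.

In this section $f\ge0$ is a locally bounded Borel function and $u$ is a bounded solution of \eqref{eq}. We use the notation $p'=p/(p-1)$ and
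\[
A(\xi)=|\xi|^{p-2}\xi,\qquad d\mu=f(u)\,dx,\qquad H=\{x_1>0\},
\]
\[
u^*(x)=u(-x_1,x'),\qquad G=|\nabla u|^p+|\nabla u^*|^p .
\]
We need the weak Harnack inequality for supersolutions \cite{Tr}:
\begin{equation}\label{harnack}
\int_{B_{2r}(x)}u^\sigma\le C(n,p,\sigma)\,r^n\,m(x,r)^\sigma\qquad\text{for }0<\sigma<\frac{n(p-1)}{n-p}.
\end{equation}

\begin{lem}\label{est}
The following hold for all $x\in\R^n$ and $r>0$, with $C=C(n,p)$.

\textup{(i)} For every Borel function $g\ge0$,
\begin{align}
\mu(B_r(x))&\le C\,r^{n-p}\,m(x,r)^{p-1},\label{mass}\\
\int_{B_r(x)}g(u)|\nabla u|^p&\le C\,r^{n-p}\,m(x,r)^{p-1}\int_0^\infty g(t)\,dt .\label{energy}
\end{align}

\textup{(ii)} Assume that $\inf u=0$ and $0<t\le m(x,r)$. Then
\begin{equation}\label{Fupper}
F(t)\le C\,(t/r)^p,
\end{equation}
and, for every integer $k\ge1$,
\begin{equation}\label{Fmass}
F(t)\le C\,2^{-kp}(t/r)^p+C\,t\,r^{-n}\,\mu\bigl(B_{2^kr}(x)\cap\{2^{-k}t<u<t\}\bigr).
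\end{equation}
\end{lem}

\begin{proof}
All balls are centered at $x$, and we write $m(r)=m(x,r)$.

(i) Let $\zeta\ge0$ be equal to $1$ in $B_r$ and supported in $B_{2r}$, with $|\nabla\zeta|\le C/r$. Fix $0<\beta<\min\{p-1,\frac{p}{n-p}\}$. Testing the equation with $\zeta^pu^{-\beta}$ and using $f\ge0$ gives
\[
\int_{B_r}|\nabla u|^pu^{-1-\beta}\le Cr^{-p}\int_{B_{2r}}u^{p-1-\beta}.
\]
By H\"older's inequality and \eqref{harnack}, for every $r>0$,
\[
\int_{B_r}|\nabla u|^{p-1}\le\Bigl(\int_{B_r}|\nabla u|^pu^{-1-\beta}\Bigr)^{\frac1{p'}}\Bigl(\int_{B_r}u^{(1+\beta)(p-1)}\Bigr)^{\frac1p}\le Cr^{n-p+1}m(r)^{p-1}.
\]
Since $m(2r)\le m(r)$, it follows that $\int|\nabla u|^{p-1}|\nabla\zeta|\le Cr^{n-p}m(r)^{p-1}$. Testing with $\zeta$ now gives \eqref{mass}. For $0\le s<t$, testing with $\zeta\min\{(t-u)_+,t-s\}$ gives
\[
\int_{B_r\cap\{s<u<t\}}|\nabla u|^p\le(t-s)\int|\nabla u|^{p-1}|\nabla\zeta| .
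\]
This is \eqref{energy} when $g$ is the indicator of an open interval, and the general case follows.

(ii) For $\rho>0$, let $J(\rho)$ be the interval of levels $s>0$ such that
\[
2^{-n-1}\le\frac{|\{u>s\}\cap B_\rho|}{|B_\rho|}\le\frac12 .
\]
For such $s$ we have $m(\rho)\le s$. By the relative isoperimetric inequality, the perimeter of $\{u>s\}$ in $B_\rho$ is at least $c\rho^{n-1}$. Let $J\subset J(\rho)$ be an interval. The coarea formula, H\"older's inequality and \eqref{energy} with $g=f\chi_J$ yield
\[
c\rho^{n-1}\int_Jf\le\int_{B_\rho}g(u)|\nabla u|\le\mu\bigl(B_\rho\cap u^{-1}(J)\bigr)^{\frac1{p'}}\Bigl(C\rho^{n-p}m(\rho)^{p-1}\int_Jf\Bigr)^{\frac1p}.
\]
Rearranging, and then using \eqref{mass},
\begin{equation}\label{isop}
\int_Jf\le C\,m(\rho)\,\rho^{-n}\,\mu\bigl(B_\rho\cap u^{-1}(J)\bigr)\le C\bigl(m(\rho)/\rho\bigr)^p .
\end{equation}

Let $0<s<t$. The density of $\{u>s\}$ in $B_{2^jr}$ equals $1$ for $j=0$. It tends to $0$ as $j\to\infty$, by \eqref{harnack} and $\inf u=0$. For the first $j$ at which it is at most $1/2$, we have $s\in J(2^jr)$. Hence the intervals $J_j=J(2^jr)\cap(0,t)$, $j\ge1$, cover $(0,t)$.

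If $J_j$ is not empty, then $m(2^jr)<t$. So \eqref{isop} gives $\int_{J_j}f\le C2^{-jp}(t/r)^p$, and summing over $j$ proves \eqref{Fupper}. To obtain \eqref{Fmass}, bound $F(2^{-k}t)$ by \eqref{Fupper} and use the same estimate of $\int_{J_j}f$ for $j>k$. For $j\le k$, apply the first inequality of \eqref{isop} to $J_j\cap(2^{-k}t,t)$.
\end{proof}

Hypotheses (a) and (b) enter only in the next lemma.

\begin{lem}\label{cut}
Under the assumptions of Theorem \ref{main}, let $R_0>0$ and $\eps_0>0$. There is a compactly supported Lipschitz function $\eta:\overline H\to[0,1]$ such that
\[
\eta=1\ \text{ in }H\cap B_{R_0},\qquad \partial_1\eta\le0\ \text{ a.e.},\qquad\int_H|\nabla\eta|\,G<\eps_0 .
\]
\end{lem}

\begin{proof}
Here constants may depend on $n$, $p$, $f$ and $u$. Any other dependence is shown by a subscript.

In case (a), take $\eta=\min\{1,(2-|x|/R)_+\}$. By \eqref{energy}, the integral is at most $CR^{n-1-p}m(0,R)^{p-1}$, which tends to zero as $R\to\infty$. From now on we assume (b).

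\smallskip
\emph{Step 1. Linear growth.} There are $c_0>0$ and a set $\mathcal T$ of levels, accumulating at $0$, such that $F(t)\ge c_0t^q$ for $t\in\mathcal T$. Put $r_t=t^{-(p-1)/(n-1-p)}$, so that
\[
t^q=(t/r_t)^p,\qquad t^{p-1}r_t^{\,n-p}=r_t .
\]
By \eqref{Fupper}, there is a constant $\Lambda\ge5$ such that
\begin{equation}\label{low}
m(x,\Lambda r_t)<t\qquad\text{for all }x\in\R^n\text{ and }t\in\mathcal T.
\end{equation}
For these $x$ and $t$, and every $\delta>0$, Lemma \ref{est}\,(i) then gives
\begin{equation}\label{lin}
\mu(B_{5r_t}(x))+\int_{B_{5r_t}(x)}|\nabla u|^p\le Cr_t,\qquad\int_{B_{5r_t}(x)\cap\{u\le\delta\}}|\nabla u|^p\le C\delta r_t .
\end{equation}

\emph{Step 2. The size of $\{u>\delta\}$.} Fix $\delta>0$. By \eqref{low}, every point of $\R^n$ lies within a fixed distance of a point where $u<\delta/2$. As $\nabla u$ is bounded, Poincar\'e's inequality provides $\ell=\ell_\delta$ and $c_\delta>0$ such that $\int_{B_\ell(x)}|\nabla u|^p\ge c_\delta$ whenever $u(x)>\delta$.

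Let $r\ge\ell$ and $z\in\R^n$. A maximal $2\ell$-separated subset of $\{u>\delta\}\cap B_r(z)$ has at most $c_\delta^{-1}\int_{B_{2r}(z)}|\nabla u|^p$ points. By \eqref{energy},
\begin{equation}\label{cover}
\begin{gathered}
\{u>\delta\}\cap B_r(z)\text{ is covered by balls whose diameters}\\
\text{add up to at most }C_\delta\,r^{n-p}m(z,r)^{p-1}.
\end{gathered}
\end{equation}

\emph{Step 3. Choice of a scale.} Fix $\eps\in(0,1)$ and an integer $N\ge1$. For $t\in\mathcal T$, call a point $x$ \emph{$t$-heavy} if $m(x,\eps r_t)\ge t$. At such a point we apply \eqref{Fmass} with $r=\eps r_t$. Its left side is at least $c_0\eps^p(t/r)^p$. Choose $k=k_\eps$ so that the first term on the right is at most half of this quantity. With $W_t=\{2^{-k}t<u<t\}$, we obtain
\begin{equation}\label{heavy}
\mu\bigl(B_{2^k\eps r_t}(x)\cap W_t\bigr)\ge c_\eps r_t\qquad\text{if $x$ is $t$-heavy}.
\end{equation}

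Choose $t_1,\dots,t_N\in\mathcal T$ with $\eps r_{t_1}\ge\ell$ and $t_{i+1}<2^{-k}t_i$. Then choose $R=r_\tau$, with $\tau\in\mathcal T$ so small that $R\ge2^kr_{t_N}$ and $R\ge2R_0$. The sets $W_{t_i}$ are disjoint, and $\mu(B_{5R})\le CR$ by \eqref{lin}. Hence one of these levels, which we call $t$, satisfies
\begin{equation}\label{pigeon}
\mu(B_{5R}\cap W_t)\le CR/N .
\end{equation}

Put $r=\eps r_t$. Let $\{z_j\}$ be the lattice $\frac rn\mathbb Z^n$ and let $B^j=B_r(z_j)$. Call $j$ \emph{bad} if $z_j$ or its mirror image in $\partial H$ is $t$-heavy, and \emph{good} otherwise. No point belongs to more than $C_\eps$ of the balls $B_{2^kr}(z_j)$. By \eqref{heavy} and \eqref{pigeon}, there are therefore at most $C_\eps R/(Nr_t)$ bad indices with $z_j\in B_{4R}$. Let $\Sigma$ be the union of the balls $B^j$ with $j$ bad. Using \eqref{lin} in each ball,
\begin{equation}\label{bad}
\int_{\Sigma\cap B_{3R}}G\le C_\eps R/N .
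\end{equation}

\emph{Step 4. The cutoff.} Set
\[
d(x)=x_1+|x'|,\qquad Z=\{u>\delta\}\cup\{u^*>\delta\}.
\]
Let $Y_j\subset\R$ be the open set $d(Z\cap B^j)$ if $j$ is good, and let $Y_j=\emptyset$ if $j$ is bad. By \eqref{cover},
\[
|Y_j|\le C_\delta\,r^{n-p}t^{p-1}=C_\delta\,\eps^{n-1-p}\,r .
\]
Take a partition of unity $\{\varphi_j\}$ subordinate to $\{B^j\}$, with $\sum_j|\nabla\varphi_j|\le C/r$. Then
\[
|Y_j|\le\theta r,\qquad\sum_j|Y_j|\,|\nabla\varphi_j|\le\theta,\qquad\text{where }\theta=C_\delta\,\eps^{n-1-p}
\]
with a larger $C_\delta$. We assume $\eps$ so small that $\theta\le1$. Define
\[
g_j(s)=|Y_j\cap(-\infty,s)|,\qquad\rho=d-(1-\theta)\sum_j\varphi_j\,g_j(d).
\]
Then $d-r\le\rho\le d$. Almost everywhere we have $|\nabla\rho-\omega\nabla d|\le\theta$, where
\[
\omega=1-(1-\theta)\sum_j\varphi_j\,\chi_{Y_j}(d)\in[\theta,1].
\]
Since $\partial_1d=1$ and $|\nabla d|=\sqrt2$, it follows that $\partial_1\rho\ge0$ and $|\nabla\rho|\le3$. In $Z\setminus\Sigma$ we have $\omega=\theta$, and hence $|\nabla\rho|\le3\theta$.

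Finally, let $\eta=\min\{1,(2-\rho/R)_+\}$ in $\overline H$. There $|x|\le d(x)\le\sqrt2|x|$, so $\eta=1$ in $B_{R/2}$ and $\eta=0$ outside $B_{3R}$. Also $\partial_1\eta\le0$. By \eqref{lin} and \eqref{bad},
\[
\int_H|\nabla\eta|\,G\le\frac3R\Bigl(\int_{B_{3R}\setminus Z}G+\theta\int_{B_{3R}}G+\int_{\Sigma\cap B_{3R}}G\Bigr)\le C\delta+C_\delta\,\eps^{n-1-p}+\frac{C_\eps}N .
\]
We conclude by choosing first $\delta$ small, then $\eps$ small, and then $N$ large.
\end{proof}

The conclusion of the next lemma is Brock's local symmetry.

\begin{lem}\label{chord}
Under the assumptions of Theorem \ref{main}, let $y\ne z$ satisfy $u(y)=u(z)$, with $u>u(z)$ on the open segment between them. If $\nabla u(z)\cdot(z-y)\ne0$, then $\nabla u(y)$ is the reflection of $\nabla u(z)$ across $(z-y)^\perp$.
\end{lem}

\begin{proof}
The hypotheses are invariant under rigid motions. We may thus take $z=(z_1,0)$ and $y=(-z_1,0)$ with $z_1>0$. Then $\partial_1u(z)<0$ and $\partial_1u^*(z)\le0$, and we must prove that $\nabla u^*(z)=\nabla u(z)$.

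\smallskip
\emph{Step 1. The Pohozaev identity.} The continuous vector field
\[
X=A(\nabla u)\,\partial_1u+\bigl(F(u)-\tfrac1p|\nabla u|^p\bigr)e_1
\]
has zero distributional divergence (compare \cite{DMS}). To see this, let $0\le\varphi\in C_c^\infty(\R^n)$ and $u_h=u(\cdot+he_1)$. Testing with $\varphi(u_h-u)$ and using the convexity of $|\xi|^p$, we get
\[
\int\varphi f(u)(u_h-u)\le\frac1p\int\varphi\bigl(|\nabla u_h|^p-|\nabla u|^p\bigr)+\int(u_h-u)A(\nabla u)\cdot\nabla\varphi .
\]
Dividing by $h$ and letting $h\to0^+$ and $h\to0^-$ gives $\int X\cdot\nabla\varphi=0$. Consequently, for $\eta$ as in Lemma \ref{cut},
\begin{equation}\label{poho}
-\int_{\partial H}\eta\,X\cdot e_1=\int_HX\cdot\nabla\eta .
\end{equation}

\emph{Step 2. The function $v=\min\{u,u^*\}$.} Put $b_\eps=\min\{1,(u-u^*)_+/\eps\}$. Test the equation of $u$ with $\varphi(1-b_\eps)$ and that of $u^*$ with $\varphi b_\eps$. Adding the results and letting $\eps\to0$,
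\[
\int A(\nabla v)\cdot\nabla\varphi-\int f(v)\varphi=\lim_{\eps\to0}\frac1\eps\int_{\{0<u-u^*<\eps\}}\varphi\,\bigl(A(\nabla u)-A(\nabla u^*)\bigr)\cdot\nabla(u-u^*).
\]
Hence $\kappa:=-\Delta_pv-f(v)$ is a nonnegative measure. The formula also shows that
\begin{equation}\label{kink}
u(x)=u^*(x)\ \text{ and }\ \nabla u(x)\ne\nabla u^*(x)\quad\Longrightarrow\quad x\in\operatorname{supp}\kappa .
\end{equation}
Indeed, in any fixed neighborhood of such a point the domain of integration has volume at least $c\eps$.

\smallskip
\emph{Step 3. The function $w$.} The function $w$ of \eqref{wm} is Lipschitz in $\overline H$ and nonincreasing in $x_1$. It satisfies $w\le v$, and $w=u$ on $\partial H$.

For $\tau>0$, let $w^\tau=v$ where $x_1\le\tau/2$, and $w^\tau=\min\{v,u(\cdot-\tau e_1)\}$ where $x_1>\tau/2$. This function is continuous, because $u(\cdot-\tau e_1)=u^*$ on $\{x_1=\tau/2\}$. By the pasting lemma it is $p$-superharmonic. Then so is the continuous function $w=\inf_\tau w^\tau$ in $H$, and hence $w$ is a weak supersolution. For these facts see \cite[Chapter 7]{HKM}. Thus $\mu_w:=-\Delta_pw$ is a nonnegative measure in $H$.

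Suppose that $w$ is differentiable at $x\in H$, and let $s$ be any minimizer in \eqref{wm}. Then
\begin{equation}\label{gradw}
\nabla w(x)=\bigl(-|\partial_1u(s,x')|,\ \nabla_{x'}u(s,x')\bigr).
\end{equation}
Indeed, if $s=\pm x_1$, then $u$ or $u^*$ touches $w$ from above at $x$. If $|s|<x_1$, then $\partial_1u(s,x')=0$ and the function $\bar x\mapsto u(s,\bar x')$ touches $w$ from above at $x$.

Let $\Omega$ be the interior of $\{x\in H:w(x)=v(x)\}$. Suppose that $\partial_1u(s,x')\ne0$ for every minimizer $s$ associated with $x$. By continuity the same holds for nearby points, whose minimizers must therefore be endpoints. So $x\in\Omega$. Together with \eqref{gradw} and Step 2, this shows that
\begin{equation}\label{omega}
\begin{gathered}
\partial_1w=0\quad\text{a.e. in }H\setminus\Omega,\\
\mu_w=f(w)\,dx+\kappa\quad\text{and}\quad|\nabla w|^p\le G\quad\text{in }\Omega .
\end{gathered}
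\end{equation}

\emph{Step 4. The Pohozaev inequality.} For $h>0$, let $w_h(x)=w((x_1-h)_+,x')\ge w(x)$. The function $\eta(w_h-w)$ is nonnegative, Lipschitz and zero on $\partial H$. Approximating it by $(\eta(w_h-w)-\eps)_+$, we may use it as a test function for $w$. Put
\[
\mathcal B(\xi,\zeta)=\tfrac1p|\xi|^p-\tfrac1p|\zeta|^p-A(\zeta)\cdot(\xi-\zeta),
\]
which is positive for $\xi\ne\zeta$, and
\[
D_h=\frac1h\int_\Omega\eta\,(w_h-w)\,d\kappa+\frac1h\int_{\{x_1>h\}}\eta\,\mathcal B(\nabla w_h,\nabla w).
\]
By \eqref{omega} and $\mu_w\ge0$, we have $D_h\le I_1+I_2+I_3-I_4$, where
\begin{align*}
I_1&=\frac1h\int_{\{0<x_1<h\}}\eta\,A(\nabla w)\cdot\nabla(w_h-w),&
I_2&=\frac1{ph}\int_{\{x_1>h\}}\eta\,\bigl(|\nabla w_h|^p-|\nabla w|^p\bigr),\\
I_3&=\frac1h\int_H(w_h-w)\,A(\nabla w)\cdot\nabla\eta,&
I_4&=\frac1h\int_\Omega\eta\,(w_h-w)f(w).
\end{align*}

Let $h\to0$. In the strip $\{0<x_1<h\}$ we have $w_h(x)=u(0,x')$. So \eqref{gradw} gives
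\[
I_1\to-\int_{\partial H}\eta\,|\nabla u|^{p-2}(\partial_1u)^2 .
\]
Changing variables and using $\eta(x+he_1)\le\eta(x)$, and then \eqref{gradw} again,
\[
I_2\le\frac1{ph}\int_{\{0<x_1<h\}}\eta\,|\nabla w|^p\to\frac1p\int_{\partial H}\eta\,|\nabla u|^p .
\]
The quotients $(w_h-w)/h$ are bounded and converge a.e.\ to $-\partial_1w$. By \eqref{omega}, it follows that $\lim I_3\le\int_H|\nabla\eta|\,G$, and that
\[
I_4\to-\int_H\eta\,\partial_1F(w)=\int_{\partial H}\eta F(u)+\int_HF(w)\,\partial_1\eta\ge\int_{\partial H}\eta F(u)+\int_HF(u)\,\partial_1\eta .
\]
The last step uses $F(w)\le F(u)$ and $\partial_1\eta\le0$.

The boundary terms add up to the left side of \eqref{poho}. After using that identity, the terms containing $F$ cancel:
\[
\limsup_{h\to0}D_h\le\int_H\bigl(X-F(u)e_1\bigr)\cdot\nabla\eta+\int_H|\nabla\eta|\,G\le3\int_H|\nabla\eta|\,G .
\]
By Lemma \ref{cut}, for every compact set $K\subset H$,
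\begin{equation}\label{zero}
\lim_{h\to0}\frac1h\int_{K\cap\Omega}(w_h-w)\,d\kappa=0,\qquad\lim_{h\to0}\frac1h\int_K\mathcal B(\nabla w_h,\nabla w)=0 .
\end{equation}

\emph{Step 5. Conclusion.} Suppose first that $\partial_1u^*(z)<0$. The minimizers associated with $z$ are $\pm z_1$, and $\partial_1u\ne0$ at both. Hence $z\in\Omega$. Near $z$ we have $w=\min\{u,u^*\}$, so $w_h-w\ge ch$ for small $h$. By \eqref{zero}, $\kappa$ vanishes near $z$. Then \eqref{kink} gives $\nabla u^*(z)=\nabla u(z)$, as desired.

It remains to exclude the case $\partial_1u^*(z)=0$. In that case there are $c>0$ and $\eps\in(0,z_1)$ such that $\partial_1u\le-2c$ and $|\partial_1u^*|\le c$ in $Q=\{|x_1-z_1|\le\eps,\ |x'|\le\eps\}$. In $Q$ we have $w=\min\{u,g\}$, where
\[
g(x)=\min\Bigl\{w(z_1-\eps,x'),\ \min_{z_1-\eps\le s\le x_1}u^*(s,x')\Bigr\},\qquad|\partial_1g|\le c .
\]
The continuous function $u-g$ is strictly decreasing in $x_1$ and vanishes at $z$. So for small $|x'|$ it has a single zero $x_1=\sigma(x')$, close to $z_1$. To the left of this zero $\partial_1w\ge-c$, and to the right $\partial_1w\le-2c$. Therefore $|\nabla w_h-\nabla w|\ge c$ a.e.\ in the set $\{\sigma(x')<x_1<\sigma(x')+h\}$, whose volume is a fixed multiple of $h$. As the gradients are bounded, this contradicts the second limit in \eqref{zero}.
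\end{proof}

The last lemma adapts Brock's description of locally symmetric functions \cite[Theorem 6.1]{Br} to our setting, where superlevel sets are not known to be bounded.

\begin{lem}\label{radial}
Assume that $\inf u=0$ and that $u$ satisfies the conclusion of Lemma \ref{chord}. Then $u$ is radial about some point. There is $r_1\ge0$ such that $u$ is constant for $r\le r_1$ and $\frac{\partial u}{\partial r}<0$ for $r>r_1$.
\end{lem}

\begin{proof}
Let $y$ be any point with $\nabla u(y)\ne0$. Put $t=u(y)$ and $\nu=\nabla u(y)/|\nabla u(y)|$. For $e$ in the hemisphere $S^+=\{|e|=1,\ e\cdot\nu>0\}$, let
\[
\ell(e)=\inf\{s>0:u(y+se)\le t\}\in(0,\infty].
\]
Some $\ell(e)$ is finite. Otherwise $u>t$ in a half-space, which contradicts \eqref{harnack} and $\inf u=0$.

If $\ell(e)<\infty$, Lemma \ref{chord} gives
\begin{equation}\label{refl}
\nabla u(y+\ell(e)e)=|\nabla u(y)|\,\bigl(\nu-2(\nu\cdot e)e\bigr).
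\end{equation}
In particular, the ray crosses $\{u=t\}$ transversally at that point. Thus $\{\ell<\infty\}$ is open and $\ell$ is $C^1$ there. Differentiating $u(y+\ell(e)e)=t$ and using \eqref{refl}, we get $(\nu\cdot e)\,d\ell=\ell\,d(\nu\cdot e)$. So, on a component of $\{\ell<\infty\}$, we have $\ell(e)=2\rho\,\nu\cdot e$ for a constant $\rho>0$. By the continuity of $u$, this component is also closed in $S^+$, and hence it is all of $S^+$. We have shown that $y$ lies on the sphere $S_y=\partial B_\rho(y+\rho\nu)$, on which $u$ and $|\nabla u|$ are constant.

Next, $u$ is radial near $S_y$. Indeed, in a thin shell around $S_y$, the level sets of $u$ with level close to $t$ are connected $C^1$ hypersurfaces. By the previous paragraph, $|\nabla u|$ is locally constant on each of them. Hence $|\nabla u|=\gamma(u)$ near $S_y$, with $\gamma$ continuous and positive. The $C^1$ function $\psi=\int_t^u ds/\gamma(s)$ has $|\nabla\psi|=1$ and vanishes exactly on $S_y$. Integrating along segments and along gradient lines shows that $|\psi|=\operatorname{dist}(\cdot,S_y)$ near $S_y$, which proves the claim.

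Fix one such sphere and take its center as the origin. Let $\{r_1<r<r_2\}$ be the largest annulus containing it in which $u$ is radial and $u'(r)<0$. There,
\begin{equation}\label{flux}
|\partial B_r|\,|u'(r)|^{p-1}=\int_{B_r}f(u).
\end{equation}
If $0<r_i<\infty$, then $u'(r_i)=0$. Otherwise $\partial B_{r_i}$ would be one of the spheres found above, and the annulus could be enlarged. Since the right side of \eqref{flux} is nondecreasing, we conclude that $r_2=\infty$. If $r_1>0$, then \eqref{flux} shows that $f(u)=0$ a.e.\ in $B_{r_1}$. So $u$ is $p$-harmonic in $B_{r_1}$ and constant on its boundary, and hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Symmetry and monotonicity follow from Lemmas \ref{chord} and \ref{radial}. For the optimality of $q$, let $\tilde q>q$ and apply Lemma \ref{example}\,(i) below with $a=\tilde q-1$. It provides a nonlinearity with $F(t)=c\,t^{\tilde q}$ near zero, and a bounded nonconstant solution that has infimum zero and is independent of $x_1$. This solution is not radial about any point.
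\end{proof}

\section{Radial solutions and proof of Theorem \ref{liou}}

We first put the radial equation in a form suited to discontinuous $f$. Let $u(x)=V(s)$ with $s=c\,|x|^{-(n-p)/(p-1)}$. For a suitable $c=c(n,p)$, a radially decreasing $u$ solves the equation when
\begin{equation}\label{ode}
\bigl((V')^{p-1}\bigr)'=-s^{-\lambda}f(V),\qquad\lambda=\frac{p(n-1)}{n-p}\in(p,p^*).
\end{equation}
We call \emph{trajectory} a solution of \eqref{ode}, on an interval, with $V>0$ and $V'>0$. Trajectories are concave. In terms of $P=\frac1{p'}(V')^p+s^{-\lambda}F(V)$, equation \eqref{ode} is equivalent to
\begin{equation}\label{sys}
V'=\bigl(p'(P-s^{-\lambda}F(V))\bigr)^{1/p},\qquad P'=-\lambda s^{-\lambda-1}F(V).
\end{equation}
This system is locally Lipschitz where $V'>0$. Hence trajectories are determined by their Cauchy data and depend continuously on them.

A bounded trajectory on $(0,\infty)$ has $V'(\infty)=0$, and so $(V')^{p-1}\le Cs^{1-\lambda}$. This means that $|\nabla u|^{p-1}\le C|x|$. It therefore defines a bounded radial solution of \eqref{eq}.

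We also need the trajectories that start at $s=0$. Assume that $\int_0^1t^{-\lambda}f(t)\,dt<\infty$ and let $\beta>0$. If we write $V'=\beta z(V)$, then \eqref{ode} with $V(0)=0$ and $V'(0)=\beta$ becomes
\begin{equation}\label{fix}
z(t)^p=1-p'\beta^{\lambda-p}\int_0^t\tau^{-\lambda}f(\tau)\Bigl(\frac1\tau\int_0^\tau\frac1z\Bigr)^{-\lambda}d\tau .
\end{equation}
This is the fixed point equation of a contraction on $\{z\in C[0,T]:\frac12\le z\le1\}$, provided that
\begin{equation}\label{small}
\beta^{\lambda-p}\int_0^Tt^{-\lambda}f(t)\,dt
\end{equation}
is smaller than a constant depending on $p$ and $\lambda$. Taking $T$ small, we obtain a unique maximal trajectory $V_\beta$ with $V_\beta(0)=0$ and $V_\beta'(0)=\beta$, which depends continuously on $\beta$. Whenever \eqref{small} is small, $V_\beta$ reaches the level $T$, and $V'_\beta/\beta$ stays close to $1$ until then.

The next lemma is related to the zero mass theorem of Berestycki and Lions \cite{BL}, and Step 3 uses their constrained maximization. Here, however, nothing is assumed about $f$ at infinity.

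\begin{lem}\label{exist}
Let $f\ge0$ be a locally bounded Borel function satisfying \eqref{pos}, with $F(t)=o(t^{p^*})$ as $t\to0$. Then \eqref{eq} has a bounded radial solution.
\end{lem}

\begin{proof}
Suppose that there is no bounded trajectory on $(0,\infty)$. Since $\lambda<p^*$, an integration by parts gives $\int_0^1t^{-\lambda}f<\infty$. So the trajectories $V_\beta$ are defined.

\smallskip
\emph{Step 1. A solution in a ball.} Solve \eqref{ode} backwards from $s=k$, with $V(k)=1$ and $V'(k)^{p-1}=k^{1-\lambda}$. As long as $V>0$ we have $(V')^{p-1}\le Cs^{1-\lambda}$, and hence $1-V(s)\le Cs^{-p/(n-p)}$. So there is $s_1$, independent of $k$, such that $V\ge\frac12$ on $[s_1,k]$. By \eqref{pos}, $(V')^{p-1}\ge cs^{1-\lambda}$ there. Letting $k\to\infty$ along a subsequence, we obtain a trajectory $U<1$ on $[s_1,\infty)$.

Continue $U$ backwards. By our assumption it vanishes at some $s_0\in(0,s_1)$. By concavity, $(U')^{p-1}\ge cs^{1-\lambda}$ on all of $(s_0,\infty)$, with a smaller $c$.

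\smallskip
\emph{Step 2. Every $V_\beta$ crosses $U$ upwards.} Let $\mathcal A$ be the set of $\beta>0$ for which there is $s>s_0$ with
\[
V_\beta(s)=U(s),\qquad V_\beta'(s)\ge U'(s).
\]
The inequality is then strict, by uniqueness, since $V_\beta(s_0)>0=U(s_0)$. Hence $\mathcal A$ is open. It contains all small $\beta$: for these, $V_\beta(s_1)\le\beta s_1<U(s_1)$, while $V_\beta$ later reaches the level $1$ by \eqref{small}.

To see that $\mathcal A$ is closed, let $\beta_k\in\mathcal A$ converge to $\beta>0$, with crossing points $\sigma_k\to\sigma\in[s_0,\infty]$. Fix a small $s_*\in(0,s_0)$ in the domain of $V_\beta$. On $[s_*,\sigma_k]$ the functions $V_{\beta_k}$ take values in a fixed compact subset of $(0,1]$. So \eqref{pos} gives, on that interval,
\[
V_{\beta_k}'(s)^{p-1}\ge U'(\sigma_k)^{p-1}+c\int_s^{\sigma_k}\tau^{-\lambda}\,d\tau\ge c'\,s^{1-\lambda}.
\]
By continuous dependence, $V_\beta$ is a trajectory up to $\sigma$, with $V_\beta\le1$. Our assumption rules out $\sigma=\infty$. Thus $V_\beta(\sigma)=U(\sigma)>0$ and $V'_\beta(\sigma)\ge U'(\sigma)$, so $\beta\in\mathcal A$. We conclude that $\mathcal A=(0,\infty)$.

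\smallskip
\emph{Step 3. For every $t_0>0$, some $V_\beta$ is bounded by $t_0$.} Consider the nondecreasing, locally absolutely continuous functions $V:[0,\infty)\to[0,t_0]$ with $V(0)=0$. Put
\[
\mathcal E(V)=\int_0^\infty(V')^p\,ds,\qquad\mathcal F(V)=\int_0^\infty s^{-\lambda}F(V)\,ds,\qquad\vartheta=\frac n{n-p}.
\]
In these variables Sobolev's inequality reads $\int_0^\infty s^{-\lambda}V^{p^*}\le C\mathcal E(V)^\vartheta$.

The functional $\mathcal F$ attains a positive maximum on $\{\mathcal E\le1\}$. Indeed, functions in this set are equicontinuous and satisfy $V\le s^{1/p'}$. The part of $\mathcal F$ near $s=0$ is uniformly small, by $F(t)=o(t^{p^*})$ and Sobolev's inequality. So is the part near $s=\infty$, because $\lambda>1$.

The quotient $\mathcal F/\mathcal E^\vartheta$ is invariant under dilations of $s$, so our maximizer $V$ maximizes it as well. After a dilation we may assume that $\mathcal E(V)=p\vartheta\mathcal F(V)$. Then $\frac1p\mathcal E-\mathcal F$ is stationary at $V$ under compactly supported changes of the variable $s$. This is precisely the second equation in \eqref{sys}. It follows that $V'$ is continuous and $((V')^p)'=-p's^{-\lambda}f(V)V'\le0$. Hence $V$ is a trajectory until $V'$ vanishes, and constant afterwards.

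It remains to check that $\beta=V'(0^+)$ is finite. For $s<1$, let
\[
D(s)=\int_0^s(V')^p,\qquad\Psi(s)=1+\int_s^1\tau^{-\lambda-1}V^{p^*}\,d\tau .
\]
By \eqref{sys}, $(V')^p\le C\Psi$. Integrating this, and applying Sobolev's inequality to $\min\{V,V(s)\}$,
\[
D(s)\le Cs\Psi(s)+C\int_0^s\tau^{-\lambda}V^{p^*}\,d\tau\le Cs\Psi(s)+CD(s)^\vartheta .
\]
Since $D(0^+)=0$, we get $D\le Cs\Psi$ for small $s$. H\"older's inequality gives $V^p\le s^{p-1}D$, and so
\[
-\Psi'\le s^{-2}D^\vartheta\le CD^{\vartheta-1}\Psi/s .
\]
Using $D(0^+)=0$ again, this yields $\Psi=O(s^{-1/2})$, and then $D=O(s^{1/2})$. Now $D^{\vartheta-1}/s$ is integrable at zero, so the same inequality shows that $\Psi$ is bounded. Hence $V'$ is bounded, and $V=V_\beta$ on the domain of $V_\beta$.

\smallskip
\emph{Step 4. Contradiction.} Take $t_0<\min\{U(s_1),\,s_0U'(s_1)\}$ and the corresponding $V_\beta$. If $V_\beta(s)=U(s)$, then $s_0<s<s_1$. By concavity,
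\[
V_\beta'(s)\le\frac{V_\beta(s)}s\le\frac{t_0}{s_0}<U'(s_1)\le U'(s).
\]
So $\beta\notin\mathcal A$, contrary to Step 2.
\end{proof}

For the examples we use the following known fact, of which we need only the radial case (see \cite{SZ}):
\begin{equation}\label{LE}
\begin{gathered}
\text{if $k>p$ and $p-1<a<\tfrac{kp}{k-p}-1$, the only nonnegative}\\
\text{$C^1$ solution of $-\Delta_pu=u^a$ in $\R^k$ is $u\equiv0$.}
\end{gathered}
\end{equation}

\begin{lem}\label{example}
Let $p<n-1$, let $a>q-1$, and let $p^*-1<b<\frac{(n-1)p}{n-1-p}-1$. Put
\[
f(t)=\eps\,t^a+(t-1)_+^b .
\]
The following hold for all small $\eps>0$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq} has a bounded solution that depends only on $|x'|$ and tends to zero as $|x'|\to\infty$.
\item[(ii)] If $a<p^*-1$, then \eqref{eq} has no bounded radial solution.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We work with radial functions in $\R^{n-1}$. In this dimension the exponent in \eqref{ode} is $\lambda=q$, and $\int_0^1t^{-q}f=C\eps$. By \eqref{small}, if $\beta$ stays in a compact interval and $\eps$ is small, then $V_\beta$ reaches the level $1$. Let $\Gamma_\eps(\beta)$ be the value of $(V',sV')$ at that point. It is continuous in $\beta$ and converges uniformly to $(\beta,1)$ as $\eps\to0$.

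For $M>0$, consider the radial solution that is regular at the origin and equals $1+M$ there. It is unique and depends continuously on $(M,\eps)$, because $f$ is smooth and positive near $1+M$. When $\eps=0$, it reaches the level $1$ at a finite radius and with nonzero slope, by \eqref{LE} with $k=n-1$ and exponent $b$. The same is then true for small $\eps$ and $M$ in a compact interval. Let $\Pi_\eps(M)$ be the value of $(V',sV')$ at that point. It is continuous in $M$ and converges uniformly to $\Pi_0(M)$. By scaling, the second component of $\Pi_0(M)$ is $cM$, with $c>0$.

Choose $M_1<1/c<M_2$. Then choose $0<\beta_1<\beta_2$ so that the first component of $\Pi_0$ lies in $(\beta_1,\beta_2)$ on $[M_1,M_2]$. For small $\eps$, the Poincar\'e--Miranda theorem gives a zero of $\Gamma_\eps(\beta)-\Pi_\eps(M)$ in $[\beta_1,\beta_2]\times[M_1,M_2]$. The two pieces then match at the level $1$. Together they form a positive radial solution in $\R^{n-1}$ that tends to zero at infinity.

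(ii) Suppose that radial solutions $u=u_\eps$ exist for a sequence $\eps\to0$. Each is decreasing, and tends to zero by \eqref{mass}. By \eqref{LE} and scaling, $u(0)>1$. So $u(R)=1$ for some $R=R_\eps$.

In $B_R$ the function $v=u-1$ solves $-\Delta_pv=g(v):=v^b+\eps(1+v)^a$. Pohozaev's identity gives
\[
\frac1{p'}R^n|u'(R)|^p=\int_0^R\Bigl(n\int_0^vg-\frac{n-p}p\,v\,g(v)\Bigr)r^{n-1}dr .
\]
Since $a+1<p^*<b+1$, for small $\eps$ the expression in parentheses is at most $-cv^{b+1}+C\eps v\le C\eps^{1+1/b}$. Hence $|u'(R)|^p\le C\eps^{1+1/b}$.

Let $\tilde u(r)=u(\eps^{-1/p}r)$ and $\rho=\eps^{1/p}R$. Then $\tilde u(\rho)=1$ and $|\tilde u'(\rho)|^p\le C\eps^{1/b}\to0$. In $B_\rho$ we have $-\Delta_p\tilde u\ge1$, so $\rho\le n|\tilde u'(\rho)|^{p-1}\to0$. For $r>\rho$,
\[
r^{n-1}|\tilde u'(r)|^{p-1}=\rho^{n-1}|\tilde u'(\rho)|^{p-1}+\int_\rho^r\tau^{n-1}\tilde u^a\,d\tau .
\]
By the Arzel\`a--Ascoli theorem, a subsequence of $\min\{\tilde u,1\}$ converges locally uniformly. The limit is a nonnegative radial solution of $-\Delta_pu=u^a$ in $\R^n$ with $u(0)=1$. This contradicts \eqref{LE}.
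\end{proof}

\begin{proof}[Proof of Theorem \ref{liou}]
When $p<n-1$, a direct computation shows that $q\ge p^*$ if and only if $n\le2p$.

(i) Let $u$ be a bounded solution of \eqref{eq}. If $\inf u>0$, then \eqref{pos} would give $\mu(B_r)\ge cr^n$, contrary to \eqref{mass}. So $\inf u=0$. If $u$ is radial about some point, we are done. Otherwise, Theorem \ref{main} shows that $p<n-1$ and $F(t)=o(t^q)$ as $t\to0$. Since $q\ge p^*$, Lemma \ref{exist} provides a bounded radial solution.

(ii) If $n>2p$, then $p<n-1$ and $q<p^*$. Apply Lemma \ref{example} with $q-1<a<p^*-1$. When $p=2$, both $a$ and $b$ exceed $1$, so $f$ is convex and of class $C^1$.
\end{proof}

\end{document}
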